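# Composition operators on off-diagonal scaling invariant Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Koskela, Saksman and Soto proved that a homeomorphism of $\mathbb R^n$ acting boundedly on $\dot B^s_{n/s,q}$ is bi-Lipschitz if $n\ge2$, $0<s<1<q<\infty$ and $q\ne n/s$. We prove this for all $n\geq1$, $s>0$ and $0<q\le\infty$ with $q\neq n/s$. We also remove the assumption that the map is a homeomorphism: for $s<1$, a nonconstant measurable map acts boundedly if and only if it agrees almost everywhere with a David–Semmes regular map. For $s<1$ we find the sharp relation between the operator norm and the bi-Lipschitz distortion, and we characterize bounded composition operators between Ahlfors regular metric spaces, assuming only that the source is connected.

## 1. Introduction

### Known results

For which maps $\varphi$ is $f\mapsto f\circ\varphi$ bounded on the homogeneous Besov space $\dot B^s_{p,q}(\mathbb R^n)$ with $sp=n$? For homeomorphisms, $0<s<1$ and $q=p$, the answer is quasisymmetry [Vo, BS, KYZ, KKSS]. See [BP, LS] for this diagonal case in metric spaces.

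For $q\ne p$, the best results known to me are those of Koch, Koskela, Saksman and Soto [KKSS]. They assume that $0<s<1$ and that $\varphi$ is a homeomorphism. They prove that boundedness forces $\varphi$ to be bi-Lipschitz in the following cases.

1. On $\mathbb R^n$, $n\ge2$, for $1<q<\infty$. This is their main theorem.
2. On $\mathbb R^n$, $n\geq 2$, for $q\le1$, provided that $\varphi\in W^{1,1}_{\rm loc}$ or that the operator is uniformly bounded on all bounded subdomains.
3. For $1<q<\infty$ and $\varphi:X\to Y$, where $X,Y$ are Ahlfors $Q$-regular with $Q>1$. Among other assumptions, $X$ is proper, quasiconvex and supports a $(1,Q)$-Poincaré inequality, and $Y$ is linearly locally connected.

Their proof first establishes quasiconformality and then studies the Jacobian. It relies on absolute continuity of quasisymmetric maps, which fails already on the line. The critical case on the line is described in [IIS] as only partially understood. Non-injective maps of the line are treated for noncritical exponents in [Bo, IIS].

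### New results

Throughout,
$$0<p<\infty,\qquad 0<q\le\infty,\qquad q\ne p,\qquad \theta=\left|\tfrac1p-\tfrac1q\right|.$$
A map $\varphi:\mathbb R^n\to\mathbb R^n$ is *regular*, in the sense of David and Semmes [DS], if it is Lipschitz and $|\varphi^{-1}(Z)|\le C|Z|$ for all Borel sets $Z$. For measurable $\varphi$, let $K(\varphi)\in[0,\infty]$ be the least $K$ such that
$$\|f\circ\varphi\|_{\dot B^{n/p}_{p,q}}\le K\|f\|_{\dot B^{n/p}_{p,q}}\qquad\text{for all }f\in C_c^\infty(\mathbb R^n).$$

**Theorem A.** *Let $n\ge1$ and $s=n/p\in(0,\infty)$. Let $\varphi:\mathbb R^n\to\mathbb R^n$ be measurable and not almost everywhere constant.*

1. *If $K(\varphi)<\infty$, then $\varphi$ agrees almost everywhere with a regular map. If in addition $\varphi$ is a homeomorphism, it is bi-Lipschitz.*
2. *Conversely, if $s<1$, every regular map induces a bounded operator on $\dot B^s_{p,q}(\mathbb R^n)$.*

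For a homeomorphism put $\Delta(\varphi)=\operatorname{Lip}(\varphi)\operatorname{Lip}(\varphi^{-1})$.

**Theorem B.** *Let $n\ge1$ and $s=n/p<1$. Every homeomorphism $\varphi$ of $\mathbb R^n$ satisfies*
$$1+K(\varphi)\ge c(n,p,q)\,(1+\log\Delta(\varphi))^{\theta}.$$
*If $\varphi$ is $\eta$-quasisymmetric, then also*
$$K(\varphi)\le C(n,p,q,\eta)\,(1+\log\Delta(\varphi))^{\theta}.$$
*The exponent $\theta$ is optimal in both inequalities.*

A metric space $X$ with at least two points and a Borel regular measure $\mu$ is *$Q$-regular*, $Q>0$, if $\mu(B(x,t))\approx t^Q$ for all $x$ and all finite $0<t\le2\operatorname{diam}X$. Balls are open. For $p>Q$ set
$$E_X(g,t)=\Big(t^{-2Q}\iint_{d(x,y)<t}|g(x)-g(y)|^p\,d\mu(x)\,d\mu(y)\Big)^{1/p},\qquad \|g\|_X=\big\|(E_X(g,2^k))_{k\in\mathbb Z}\big\|_{\ell^q}.$$
This is equivalent to the norm of $\dot B^{Q/p}_{p,q}(X)$ used in [KKSS], and to the usual one on $\mathbb R^n$. A space has *bounded turning* if, for some $b$, any two points $v,w$ lie in a connected set of diameter at most $b\,d(v,w)$. Linear local connectivity implies this.

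**Theorem C.** *Let $(X,\mu)$ be connected and $Q$-regular, let $(Y,\nu)$ be $Q'$-regular, and let $p>\max(Q,Q')$. Let $\varphi:X\to Y$ be measurable, and assume that $Y$ is complete or $\varphi$ is continuous. The following are equivalent.*

*(a) $\|f\circ\varphi\|_X\le K\|f\|_Y$ for some $K$ and all Lipschitz $f$ with bounded support.*

*(b) The same holds for some $K$ and all continuous $f$.*

*(c) After a change of $\varphi$ on a null set, there is $\Lambda\geq1$ such that*
$$\mu\Big(\varphi^{-1}\big(B(z,d(\varphi x,\varphi y))\big)\Big)\le\Lambda\, d(x,y)^Q\qquad\text{for all }x,y\in X,\ z\in Y.\tag{R}$$

*If $\varphi$ is a homeomorphism and $Y$ has bounded turning, these conditions are equivalent to*
$$d(\varphi x,\varphi y)^{Q'}\approx d(x,y)^Q.$$
*For $Q=Q'$ this says that $\varphi$ is bi-Lipschitz.*

These theorems contain results 1–3 above. Even for homeomorphisms, they add the cases $n=1$, $q=\infty$, $q\le1$ without extra hypotheses, $s\ge1$, and spaces without a Poincaré inequality. For $s\ge1$ only necessity is claimed. Bounded turning cannot be omitted from the last assertion of Theorem C: the arclength parametrization of a $1$-regular arc with a cusp satisfies (R).

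### Method

From [KKSS] we take the observation that bumps of equal size add in $\ell^p$, while bumps of different dyadic sizes add in $\ell^q$. We apply it to the distribution of the values of $\varphi$ on balls, so no capacities, quasiconformal theory or derivatives of $\varphi$ are needed. Continuity is recovered by a Campanato-type telescoping argument. A related telescoping of quantiles was recently used for BMO by Wen and Zhou [WZ].

## 2. Preliminaries

Sections 2–5 take place in the setting of Theorem C. Connectedness gives $Q\ge1$, so $p>1$. Unless stated otherwise, constants depend only on $p,q,Q,Q'$ and the regularity constants.

A *dyadic* number is an integer power of $2$. A set is *$r$-separated* if its points are at mutual distances at least $r$. We often use that convolution with $(2^{-\varepsilon|k|})_{k\in\mathbb Z}$, $\varepsilon>0$, is bounded on $\ell^q$ for every $0<q\le\infty$.

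Define
$$V(r)=\sup_{z\in Y}\mu\big(\varphi^{-1}(B(z,r))\big),\qquad \sigma_{x,t}(Z)=\frac{\mu(B(x,t)\cap\varphi^{-1}(Z))}{\mu(B(x,t))}.$$
Since $Y$ is separable, $0<V(r)\le\infty$ for $r>0$. Condition (R) reads $V(d(\varphi x,\varphi y))\le\Lambda d(x,y)^Q$, with $V(0)=0$. Covering a large ball by small ones gives
$$V(R)\lesssim (R/r)^{Q'}V(r),\qquad 0<r\le R.\tag{2.1}$$

Let $U_m(x,\varepsilon)$ be the set of points that can be reached from $x$ in at most $m$ steps, each of length less than $\varepsilon$.

**Lemma 2.1.** *For $m\geq1$, either $U_m(x,\varepsilon)=X$ or $\mu(U_m(x,\varepsilon))\gtrsim m\varepsilon^Q$.*

*Proof.* Suppose $U_m\ne X$. Then $\varepsilon\le\operatorname{diam}X$. Also $U_i\ne U_{i-1}$ for $1\le i\le m$, since otherwise $U_{i-1}$ would be open and closed. Put $x_0=x$ and choose $x_i\in U_i\setminus U_{i-1}$. The balls $B(x_i,\varepsilon)$ with $0\le i<m$ and $3\mid i$ are disjoint and lie in $U_m$. ∎

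Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Our test functions are finite signed sums of the bumps
$$\psi_{w,r}(y)=\chi(d(y,w)/r).$$
On $\mathbb R^n$ they belong to $C_c^\infty$. The bumps are nondecreasing in $r$, and
$$d(w,z)<r\quad\Longrightarrow\quad \psi_{w,r}=1\text{ on }B(z,r),\quad \psi_{w,r}=0\text{ off }B(z,4r).\tag{2.2}$$

For a ball $A\subset X$ and bounded measurable $g$, put
$$O(g,A)=\inf_{a\in\mathbb R}\Big(\frac1{\mu(A)}\int_A|g-a|^p\,d\mu\Big)^{1/p}.$$

**Lemma 2.2.** *The following hold.*

**(P1)** *For dyadic $r$, let $W_r\subset Y$ be finite and $r$-separated, with only finitely many $W_r$ nonempty. For every choice of signs,*
$$\Big\|\sum_r\sum_{w\in W_r}\pm\psi_{w,r}\Big\|_Y\lesssim\big\|((\#W_r)^{1/p})_r\big\|_{\ell^q}.$$

**(P2)** *For dyadic $t\le2\operatorname{diam}X$, let $\mathcal A_t$ be a family of balls of radius $t$ with $t/2$-separated centres. Then*
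$$\Big\|\Big(\big(\textstyle\sum_{A\in\mathcal A_t}O(g,A)^p\big)^{1/p}\Big)_t\Big\|_{\ell^q}\lesssim\|g\|_X.$$

**(P3)** *If $g=0$ on a subset of $A$ of measure at least $\beta\mu(A)$, where $\beta>0$, then*
$$\frac1{\mu(A)}\int_A|g|^p\,d\mu\le C(\beta)\,O(g,A)^p.$$

*Proof.* The function $F_r=\sum_{w\in W_r}\pm\psi_{w,r}$ satisfies $|F_r|\lesssim1$ and $\operatorname{Lip}F_r\lesssim1/r$. It vanishes off a set of measure $\lesssim r^{Q'}\#W_r$. Hence
$$E_Y(F_r,t)^p\lesssim\#W_r\,\min\{(t/r)^{p-Q'},(r/t)^{Q'}\}.$$
Minkowski's inequality and the convolution bound give (P1).

Next, $O(g,A)^p$ is at most the mean of $|g(x)-g(y)|^p$ over $A\times A$. The balls in $\mathcal A_t$ have bounded overlap, so $\sum_{A\in\mathcal A_t}O(g,A)^p\lesssim E_X(g,2t)^p$. This gives (P2).

In (P3), every constant $a$ satisfies $\beta\mu(A)|a|^p\le\int_A|g-a|^p\,d\mu$. Now use the triangle inequality. ∎

We also use the following fact about random signs.

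**(S)** If $g=\sum_i\varepsilon_ig_i$ is a finite sum with independent uniform signs, then for each $i$ and $A$ we have $O(g,A)\gtrsim O(g_i,A)$ with probability at least $1/2$.

Indeed, reversing $\varepsilon_i$ produces $g'$ with $g-g'=\pm2g_i$. So at least one of $g,g'$ satisfies the bound.

## 3. Two consequences of boundedness

Fix $D\ge2$ such that every ball of radius $4r$ in $Y$ is covered by $D$ balls of radius $r$. Fix $\kappa\in(0,1]$ such that $\mu(B(y,t/2))\ge\kappa\mu(B(x,t))$ for all $x,y\in X$ and $t\le\operatorname{diam}X$. Put
$$\delta=\frac{\kappa}{4D}.$$

A *pair* $(t,r)$ consists of two dyadic numbers with $t\le\operatorname{diam}X$. Call it *active* if there are $x\in X$ and $z\in Y$ with
$$\sigma_{x,t}(B(z,r))\ge\delta\qquad\text{and}\qquad\sigma_{x,t}(Y\setminus B(z,4r))\ge\delta.\tag{3.1}$$

**Proposition 3.1.** *Suppose that $\|f\circ\varphi\|_X\le K\|f\|_Y$ for all finite signed sums of bumps. Then there are $2\le M\lesssim(1+K)^p$ and a positive integer $N\lesssim(1+K)^{1/\theta}$ with the following properties.*

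**(H1)** *For every pair $(t,r)$ and every $z\in Y$,*
$$\mu\big(\{x\in\varphi^{-1}(B(z,r)):\ \sigma_{x,t}(B(z,3r))\le\tfrac12\}\big)\le Mt^Q.$$

**(H2)** *Either each $r$ occurs in at most $N$ active pairs $(t,r)$, or each $t$ occurs in at most $N$ active pairs $(t,r)$.*

*Proof of (H1).* Let $S$ be the set in question, and let $g=\psi_{z,r}\circ\varphi$. Cover $S$ by the balls $A$ of radius $t$ centred at a maximal $t$-separated subset of $S$. The function $g$ equals $1$ on $S$ and vanishes on at least half of each $A$. By (P3),
$$\mu(S\cap A)\lesssim t^QO(g,A)^p.$$
Sum over $A$ and apply (P2) and (P1).

*Proof of (H2) for $q<p$.* Fix $r$. Let $(t_1,r),\dots,(t_\ell,r)$ be distinct active pairs, with points $x_i,z_i$ as in (3.1). Put $A_i=B(x_i,t_i)$. From a fixed maximal $r$-separated subset of $Y$ choose $w_i$ with $d(w_i,z_i)<r$. By (2.2) and (P3),
$$O(\psi_{w_i,r}\circ\varphi,A_i)\gtrsim1.$$

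Let $W$ be the set of distinct points among the $w_i$, and let $f=\sum_{w\in W}\varepsilon_w\psi_{w,r}$. By (S), some choice of signs gives $O(f\circ\varphi,A_i)\gtrsim1$ for at least $\ell/2$ indices $i$. The radii $t_i$ are distinct, so (P2) and (P1) give
$$\ell^{1/q}\lesssim\|f\circ\varphi\|_X\lesssim K\ell^{1/p}.$$
Thus $\ell\lesssim K^{1/\theta}$.

*Proof of (H2) for $q>p$.* Fix $t$. Let $(t,r_1),\dots,(t,r_\ell)$ be distinct active pairs, with points $x_i,z_i$ as in (3.1). Fix a maximal $t$-separated subset of $X$, and assign each $i$ to one point $a$ of it with $d(a,x_i)<t$. Let $I_a$ be the set of indices assigned to $a$, and let $A_a=B(a,2t)$. Discard those $a$ for which $I_a$ is empty.

For $i\in I_a$, both of the sets
$$A_a\cap\varphi^{-1}(B(z_i,r_i)),\qquad A_a\setminus\varphi^{-1}(B(z_i,4r_i))\tag{3.2}$$
have measure $\gtrsim\mu(A_a)$. Average the function $y\mapsto\#\{i\in I_a:\varphi(y)\in B(z_i,r_i)\}$ over $A_a$. This yields a point $w_a\in Y$ and a subset $I_a'\subset I_a$ such that
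$$\ell_a:=\#I_a'\gtrsim\#I_a,\qquad w_a\in B(z_i,r_i)\ \text{ for all }i\in I_a'.$$

Put $F_a=\sum_{i\in I_a'}\psi_{w_a,r_i}$. By (2.2) and monotonicity of the bumps, $F_a=\ell_a$ on $B(z_i,r_i)$ for the $i\in I_a'$ with the smallest $r_i$. Likewise, $F_a=0$ off $B(z_i,4r_i)$ for the $i\in I_a'$ with the largest $r_i$. Hence (3.2) and (P3) give
$$O(F_a\circ\varphi,A_a)\gtrsim\ell_a.$$

For $f=\sum_a\varepsilon_aF_a$, property (P1) gives $\|f\|_Y\lesssim\ell^{1/q}$. Apply (P2) at the single radius $2t$, average over the signs, and use (S). We obtain
$$\sum_a\ell_a^p\lesssim K^p\ell^{p/q},\qquad\text{while}\qquad\sum_a\ell_a\gtrsim\ell.\tag{3.3}$$
Since $p\ge1$, it follows that $\ell\lesssim K^p\ell^{p/q}$. Thus $\ell\lesssim K^{1/\theta}$. ∎

## 4. The geometric argument

This section makes no use of the Besov norm.

**Proposition 4.1.** *Suppose that (H1) and (H2) hold, with $M\geq 2$. Then $\varphi$ agrees almost everywhere with a continuous map satisfying (R), with $\Lambda\le(2^NM)^C$.*

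Call a pair $(t,r)$ *concentrated* if for every $x\in X$ there is $z(x)\in Y$ with
$$\sigma_{x,t}\big(B(z(x),4r)\big)>1-\delta.$$
We call $z$ a *centre map* for $(t,r)$. It need not be measurable. It is also a centre map for $(t,r')$ whenever $r'\ge r$.

If $d(x,y)<t/2$, then $B(y,t/2)\subset B(x,t)$. Since $\delta\le\kappa/4$, this gives
$$d(x,y)<t/2,\quad\sigma_{x,t}(Z)>1-\delta\quad\Longrightarrow\quad\sigma_{y,t/2}(Z)>\tfrac34.\tag{4.1}$$
In particular, $B(z(x),4r)$ and $B(z(y),4r)$ then both have $\sigma_{y,t/2}$-measure greater than $3/4$, so they meet. Thus every centre map satisfies
$$d(x,y)<t/2\quad\Longrightarrow\quad d(z(x),z(y))<8r.\tag{4.2}$$

**Lemma 4.2.** *If the pair $(t,r)$ is not active and $V(r)>Mt^Q$, then it is concentrated.*

*Proof.* Let $\Omega$ be the set of $x$ such that $\sigma_{x,t}(B(z,r))\ge\delta$ for some $z$. Since the pair is not active, any such $x,z$ satisfy $\sigma_{x,t}(B(z,4r))>1-\delta$. So it suffices to show that $\Omega=X$.

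By (H1) and $V(r)>Mt^Q$, there are $x,z$ with $\sigma_{x,t}(B(z,3r))>1/2$. Some ball of radius $r$ then has $\sigma_{x,t}$-measure at least $1/(2D)\ge\delta$. Hence $\Omega$ is nonempty.

Now let $x\in\Omega$, with corresponding $z$, and let $d(x,y)<t/2$. By (4.1), $\sigma_{y,t}(B(z,4r))\ge3\kappa/4$. Some ball of radius $r$ then has $\sigma_{y,t}$-measure at least $3\kappa/(4D)\ge\delta$, so $y\in\Omega$. Thus $\Omega$ is open and closed, and it equals $X$. ∎

**Lemma 4.3.** *There is a constant $C_1\geq1$ with the following property. Let $(t,r)$ and $(t',r)$ be concentrated, with centre maps $z$ and $z'$. If $t'\le t$ and $C_1Mt^Q\le\mu(X)$, then*
$$d(z(x),z'(x))\lesssim M(t/t')^Q\,r\qquad\text{for all }x\in X.$$

*Proof.* Fix $x_0\in X$ and write $U_i=U_i(x_0,t'/2)$. Let $m\geq1$ be a power of $2$, to be chosen below, and put $\rho=32mr$. By (4.2), every $x\in U_{m+1}$ satisfies
$$B(z(x),4r)\subset B(z(x_0),\rho),\qquad B(z'(x),4r)\subset B(z'(x_0),\rho).\tag{4.3}$$

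Let $P=U_{m+1}\cap\varphi^{-1}(B(z'(x_0),\rho))$. For $x\in U_m$, the ball $B(x,t'/2)$ lies in $U_{m+1}$. So (4.1) and (4.3) give $\mu(P\cap B(x,t'/2))\gtrsim t'^Q$. Integrating over $x\in U_m$ and using Fubini's theorem, we get $\mu(P)\gtrsim\mu(U_m)$. By Lemma 2.1,
$$\mu(P)\ge c_1\min\{\mu(X),mt'^Q\}$$
for a constant $c_1\in(0,1]$.

Put $C_1=2/c_1$, and let $m$ be the least power of $2$ with $m\ge C_1M(t/t')^Q$. Then $\mu(P)\ge2Mt^Q$. By (H1) for the pair $(t,\rho)$, some $x\in P$ satisfies
$$\sigma_{x,t}\big(B(z'(x_0),3\rho)\big)>\tfrac12.$$
By (4.3), also $\sigma_{x,t}(B(z(x_0),\rho))>1/2$. These two balls therefore meet, so $d(z(x_0),z'(x_0))<4\rho$. ∎

Set $L_0=C_2D^NM$. Here the constant $C_2>C_1$ is chosen so large that $C_2\tau^Q\le\mu(X)$ implies $\tau\le\operatorname{diam}X$.

**Lemma 4.4.** *If $\tau,r$ are dyadic and $L_0\tau^Q\le V(r)$, then $(t,r)$ is concentrated for some dyadic $t\in[2^{-N}\tau,\tau]$.*

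*Proof.* Since $V(r)\le\mu(X)$, we have $\tau\le\operatorname{diam}X$. Also
$$V(2^{-N}r)\ge D^{-N}V(r)>M\tau^Q.$$
Under the first alternative in (H2), one of the pairs $(2^{-i}\tau,r)$, $0\le i\le N$, is not active. It is concentrated by Lemma 4.2. Under the second alternative, one of the pairs $(\tau,2^{-i}r)$, $0\le i\le N$, is not active. It is concentrated by Lemma 4.2, and hence so is $(\tau,r)$. ∎

*Proof of Proposition 4.1.* The symbols $L_1,L_2,L_3$ will denote numbers in $[1,(2^NM)^C]$, independent of the parameter $T$ below.

We do not know that $V$ is finite or that it tends to zero at zero, so we truncate it. Fix $T>0$ and put
$$v_j=\min\{V(2^j),T2^j\},\qquad j\in\mathbb Z.$$
Then $0<v_{j-1}\le v_j\le Dv_{j-1}<\infty$. Apply Lemma 4.4 with $r=2^j$ and the largest dyadic $\tau$ satisfying $L_0\tau^Q\le v_j$. We get concentrated pairs $(t_j,2^j)$, with centre maps $z_j$, such that
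$$2^{-(N+1)Q}v_j\le L_0t_j^Q\le v_j.\tag{4.4}$$
In particular $C_1Mt_j^Q\le\mu(X)$, and $t_j\to0$ as $j\to-\infty$.

The map $z_{j-1}$ is also a centre map for $(t_{j-1},2^j)$. By (4.4), both $(t_j/t_{j-1})^Q$ and its reciprocal are at most $2^{(N+1)Q}D$. So Lemma 4.3 gives
$$d(z_j(x),z_{j-1}(x))\le L_12^j\qquad\text{for all }x\in X.\tag{4.5}$$
Thus $z_j(x)$ is a Cauchy sequence as $j\to-\infty$.

Apply the Lebesgue density theorem [He, Chapter 1] to the preimages of a countable base of $Y$. It shows that for almost every $x$,
$$\lim_{t\to0}\sigma_{x,t}(B(\varphi x,\varepsilon))=1\qquad\text{for every }\varepsilon>0.$$
At such a point, $B(\varphi x,\varepsilon)$ meets $B(z_j(x),4\cdot2^j)$ for all sufficiently negative $j$. Hence $z_j(x)\to\varphi(x)$. If $\varphi$ is continuous, this holds at every point. If $Y$ is complete, (4.5) gives convergence at every point. In either case $\tilde\varphi=\lim_{j\to-\infty}z_j$ exists everywhere and equals $\varphi$ almost everywhere.

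By (4.5), $d(\tilde\varphi(x),z_j(x))\le2L_12^j$. Together with (4.2) and (4.4), this gives
$$L_2\,d(x,y)^Q<v_j\quad\Longrightarrow\quad d(\tilde\varphi x,\tilde\varphi y)\le L_32^j.\tag{4.6}$$
So $\tilde\varphi$ is continuous. A continuous representative of $\varphi$ is unique, so $\tilde\varphi$ does not depend on $T$. Letting $T\to\infty$, we obtain (4.6) with $V(2^j)$ in place of $v_j$.

Finally, suppose $R=d(\tilde\varphi x,\tilde\varphi y)>0$, and choose $j$ with $L_32^j<R\le L_32^{j+1}$. Then $V(2^j)\le L_2d(x,y)^Q$. By (2.1),
$$V(R)\lesssim L_3^{Q'}L_2\,d(x,y)^Q.$$
Since $\varphi$ and $\tilde\varphi$ have the same function $V$, this is (R). ∎

## 5. Maps satisfying (R)

In this section $\varphi$ is nonconstant and satisfies (R). Then $V$ is finite at some positive radius, and hence everywhere by (2.1). Put
$$\tau(r)=(V(r)/\Lambda)^{1/Q}.$$
Condition (R) gives
$$d(x,y)<\tau(r)\quad\Longrightarrow\quad d(\varphi x,\varphi y)<r.\tag{5.1}$$
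Thus $\varphi$ is continuous, and
$$\varphi\big(U_m(x,\tau(r))\big)\subset B(\varphi x,mr).\tag{5.2}$$

**Proposition 5.1.** *For every continuous $f$ on $Y$, we have $\|f\circ\varphi\|_X\le C(\Lambda)\|f\|_Y$.*

*Proof.* Constants in this proof may depend on $\Lambda$. Assume $\|f\|_Y<\infty$, so that $f$ is $p$-integrable on balls. Put
$$g=f\circ\varphi,\qquad t_j=\tau(2^j),\qquad e_j=E_Y(f,2^{j+2}),\qquad J=\{j\in\mathbb Z:2^j\le2\operatorname{diam}\varphi(X)\}.$$
By (2.1), $t_{j-1}\le t_j\lesssim t_{j-1}$. We claim that
$$t_i^Q\lesssim2^{i-j}t_j^Q\qquad\text{for }i\le j,\ j\in J.\tag{5.3}$$
We may assume $i\le j-3$. Take $m=2^{j-3-i}$ and any $x\in X$. By (5.2), $U_m(x,t_i)$ is mapped into $B(\varphi x,2^{j-3})$, which is too small to contain $\varphi(X)$. So Lemma 2.1 gives $mt_i^Q\lesssim V(2^j)$, which is (5.3).

For $j\in J$, let $u_j(x)$ be the $\nu$-mean of $f$ over $B(\varphi x,2^j)$, and put
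$$G_j(x)^p=2^{-2jQ'}\int_{B(\varphi x,2^{j+1})}\int_{B(\varphi x,2^{j+1})}|f(v)-f(w)|^p\,d\nu(v)\,d\nu(w).$$
Jensen's inequality gives $|u_j-u_{j-1}|\lesssim G_j$. It also gives $|u_j(x)-u_j(y)|\lesssim G_j(x)$ whenever $d(\varphi x,\varphi y)<2^j$. By Fubini's theorem,
$$\|G_j\|_p^p\lesssim V(2^{j+1})e_j^p\lesssim t_j^Qe_j^p.$$
Since $u_j\to g$ pointwise as $j\to-\infty$, we have $\|g-u_j\|_p\lesssim\sum_{i\le j}t_i^{Q/p}e_i$.

Now put
$$H_j^p=t_j^{-2Q}\iint_{d(\varphi x,\varphi y)<2^j}|g(x)-g(y)|^p\,d\mu(x)\,d\mu(y).$$
Every section of the domain of integration has measure at most $V(2^j)=\Lambda t_j^Q$. Therefore, by (5.3),
$$H_j\lesssim t_j^{-Q/p}\big(\|g-u_j\|_p+\|G_j\|_p\big)\lesssim\sum_{i\le j}2^{(i-j)/p}e_i.$$
Hence $\|(H_j)_{j\in J}\|_{\ell^q}\lesssim\|f\|_Y$.

Each interval $(t_{j-1},t_j]$, $j\in J$, contains boundedly many dyadic $t$. For these $t$, (5.1) gives $E_X(g,t)\lesssim H_j$. If $J=\mathbb Z$, the intervals cover $(0,\infty)$ by (5.3), and we are done. Otherwise they cover $(0,t_k]$, where $k=\max J$. Then $2^k>\operatorname{diam}\varphi(X)$, so the integral defining $H_k$ extends over $X\times X$. The remaining scales $t>t_k$ satisfy $E_X(g,t)\le(t_k/t)^{2Q/p}H_k$, which finishes the proof. ∎

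**Lemma 5.2.** *Suppose that $X=Y=\mathbb R^n$, or that $\varphi$ is surjective. Then there is $a>0$ such that*
$$a\,r^{Q'}\le\tau(r)^Q\le C\Lambda a\,r^{Q'}\qquad\text{for all finite }0<r\le\operatorname{diam}Y.$$

*Proof.* By (2.1), it suffices to prove that
$$V(R)\gtrsim(R/r)^{Q'}\tau(r)^Q\qquad\text{for }r\le R\le\operatorname{diam}Y.$$
In $\mathbb R^n$ we have $U_m(x,\varepsilon)=B(x,m\varepsilon)$, so this follows from (5.2) with $m=\lfloor R/r\rfloor$.

If $\varphi$ is surjective, a ball of radius $2R$ in $Y$ contains $\gtrsim(R/r)^{Q'}$ disjoint balls of the form $B(\varphi x_i,r)$. By (5.1), their preimages contain the balls $B(x_i,\tau(r))$. These have measure $\gtrsim\tau(r)^Q$, because $\tau(r)^Q\le\mu(X)$. Finally, $V(2R)\lesssim V(R)$. ∎

**Lemma 5.3.** *If $\varphi$ is a homeomorphism and $Y$ has bounded turning with constant $b$, then*
$$a\le\frac{d(x,y)^Q}{d(\varphi x,\varphi y)^{Q'}}\le C(b)\Lambda^{Q+1}a\qquad\text{for }x\ne y.$$

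*Proof.* Put $r=d(\varphi x,\varphi y)$ and $\tau=\tau(r)$. By (5.1), $\tau\le d(x,y)$.

Join $\varphi x$ and $\varphi y$ by a connected set of diameter at most $br$. Its preimage is connected, so it contains a point $x_i$ with $d(x,x_i)=2i\tau$ for each integer $0\le i\le d(x,y)/(2\tau)$. The balls $B(x_i,\tau)$ are disjoint, and by (5.1) they are mapped into $B(\varphi x,(b+1)r)$. Hence
$$\frac{d(x,y)}{\tau}\,\tau^Q\lesssim V((b+1)r)\le C(b)\Lambda\tau^Q.$$
Thus $\tau\le d(x,y)\le C(b)\Lambda\tau$. Now apply Lemma 5.2. ∎

**Proof of Theorem C.** Propositions 3.1 and 4.1 show that (a) implies (c), with no change of $\varphi$ needed if it is continuous. Proposition 5.1 shows that (c) implies (b), the case of constant maps being trivial. Clearly (b) implies (a).

In the last assertion, necessity is Lemma 5.3. Conversely, suppose $d(\varphi x,\varphi y)^{Q'}\approx d(x,y)^Q$. Then the preimage of a ball of radius $r$ has diameter $\lesssim r^{Q'/Q}$. So $V(r)\lesssim r^{Q'}$, which gives (R). ∎

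**Proof of Theorem A for $s<1$.** The test functions in Proposition 3.1 belong to $C_c^\infty$. So if $K(\varphi)<\infty$, Proposition 4.1 allows us to assume (R). By (5.1) and Lemma 5.2,
$$a|\varphi x-\varphi y|^n\le|x-y|^n,\qquad V(r)\le C\Lambda^2a\,r^n.$$
Covering a Borel set by balls now shows that $\varphi$ is regular. If $\varphi$ is a homeomorphism, Lemma 5.3 gives
$$\Delta(\varphi)^n\le C\Lambda^{n+1}.\tag{5.4}$$

Conversely, suppose that $\varphi$ is $L$-Lipschitz, with $L$ dyadic, and that $|\varphi^{-1}(Z)|\le C_0|Z|$. Then composition is well defined on almost-everywhere classes. Applying the measure bound in each variable gives
$$E(f\circ\varphi,t)^p\le C_0^2L^{2n}E(f,Lt)^p,$$
which proves boundedness. ∎

## 6. Proof of Theorem B

**Lower bound.** We may assume $K(\varphi)<\infty$. By (5.4) and Propositions 4.1 and 3.1,
$$1+\log\Delta(\varphi)\lesssim1+\log\Lambda\lesssim N+\log M\lesssim(1+K(\varphi))^{1/\theta}.$$

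**Upper bound.** We discretize the norm, in the spirit of the treatment of the diagonal case in [BP]. Assume $\Delta(\varphi)<\infty$ and let $f\in C_c^\infty$. Constants may now depend on $\eta$. For bounded sets $Z\subset Z'$ of positive diameter, quasisymmetry gives [He, Proposition 10.8]
$$\frac1{2\eta(\operatorname{diam}Z'/\operatorname{diam}Z)}\le\frac{\operatorname{diam}\varphi(Z)}{\operatorname{diam}\varphi(Z')}\le\eta\Big(\frac{2\operatorname{diam}Z}{\operatorname{diam}Z'}\Big).\tag{6.1}$$

Let $\mathcal D_k$ be the family of dyadic cubes of side $2^k$. For a dyadic cube $I$ with centre $c_I$, define $j(I)\in\mathbb Z$ by
$$2^{j(I)-1}\le\operatorname{diam}\varphi(I)<2^{j(I)},$$
and put $B_I=B(\varphi(c_I),2^{j(I)})$. By (6.1), there is a dyadic $\lambda=\lambda(n,\eta)\geq1$ such that $B_{I'}\subset\lambda B_I$ and $|B_{I'}|\gtrsim|B_I|$ whenever $I'$ is a child of $I$ or an adjacent cube of the same size.

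Let $a_I^p$ be the mean of $|f(v)-f(w)|^p$ over $\lambda B_I\times\lambda B_I$, and put
$$a_{kj}^p=\sum_{I\in\mathcal D_k,\ j(I)=j}a_I^p,\qquad\alpha_k^p=\sum_ja_{kj}^p,\qquad\beta_j^p=\sum_ka_{kj}^p.$$

Let $u_k$ be the function that on each $I\in\mathcal D_k$ equals the mean of $f$ over $B_I$. Then $u_k\to f\circ\varphi$ as $k\to-\infty$. Jensen's inequality gives
$$\|u_k-u_{k-1}\|_p\lesssim2^{kn/p}\alpha_k,\qquad E(u_k,2^k)\lesssim\alpha_k.$$
Since $E(h,t)\lesssim t^{-n/p}\|h\|_p$ for every $h$, we get $E(f\circ\varphi,2^k)\lesssim\sum_{l\le k}2^{(l-k)n/p}\alpha_l$. Hence
$$\|f\circ\varphi\|\lesssim\|\alpha\|_{\ell^q}.\tag{6.2}$$

Suppose that $j(I)=j(I')$ and that $\lambda B_I$ meets $\lambda B_{I'}$. Then the images of $I$, $I'$ and $I\cup I'$ have comparable diameters. By (6.1), so do the sets themselves. For a given $I$, this leaves boundedly many choices of $I'$. Thus, for each $j$, the balls $\lambda B_I$ with $j(I)=j$ have bounded overlap. It follows that $\beta_j\lesssim E(f,\lambda2^{j+1})$, and so
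$$\|\beta\|_{\ell^q}\lesssim\|f\|.\tag{6.3}$$

The ratio $\operatorname{diam}\varphi(I)/\operatorname{diam}I$ lies between $1/\operatorname{Lip}(\varphi^{-1})$ and $\operatorname{Lip}(\varphi)$. Hence every row and every column of $(a_{kj})$ has at most $L\lesssim1+\log\Delta(\varphi)$ nonzero entries. For vectors with at most $L$ nonzero entries,
$$\|\cdot\|_{\ell^p}\le L^{(1/p-1/q)_+}\|\cdot\|_{\ell^q},\qquad\|\cdot\|_{\ell^q}\le L^{(1/q-1/p)_+}\|\cdot\|_{\ell^p}.$$
Apply the first inequality to the rows and the second to the columns. This gives $\|\alpha\|_{\ell^q}\le L^\theta\|\beta\|_{\ell^q}$. With (6.2) and (6.3), the upper bound follows.

**Optimality.** For $R>1$ let
$$\varphi_R(x)=x\min\{R,\max\{1,|x|\}\}.$$
Then $\Delta(\varphi_R)=2R$. For $n\ge2$, the singular values of $D\varphi_R$ have ratio at most $2$. So these maps are uniformly quasiconformal, and hence $\eta$-quasisymmetric with $\eta$ independent of $R$ [He, Chapter 11]. For $n=1$ the same follows by restricting the planar map to an axis. The two bounds now give $K(\varphi_R)\approx(\log R)^\theta$ as $R\to\infty$. ∎

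## 7. Proof of Theorem A for $s\ge1$

Now $X=Y=\mathbb R^n$ and $0<p\le n$. We use the Fourier-analytic quasinorm. Let $\Phi$ be a Schwartz function whose Fourier transform equals $1$ on $B(0,1)$ and vanishes off $B(0,2)$. Put
$$S_kg=g*\big(2^{-kn}\Phi(2^{-k}\cdot)\big),\qquad g_k=S_{k-1}g-S_kg,\qquad b_k=2^{-ks}\|g_k\|_p,$$
and $\|g\|=\|(b_k)\|_{\ell^q}$.

Let $m=\lfloor s\rfloor+1$. Redefine $O(g,A)$ by taking the infimum over polynomials of degree less than $m$ instead of constants. This is a quasi-seminorm in $g$, so (S) still holds.

It suffices to prove (H1) and (H2) with some finite $M$ and $N$. Indeed, Proposition 4.1 and Lemmas 5.2 and 5.3 do not involve the norm, so the proof then ends as in Section 5. We first verify (P1)–(P3).

**(P1).** We use the atomic estimate of Frazier and Jawerth [FJ]. Suppose $s>n(1/p-1)_+$. For each dyadic cube $I$, let $h_I$ be supported in $3I$, with $|\partial^\gamma h_I|\le(\operatorname{side}I)^{s-n/p-|\gamma|}$ for $|\gamma|\le m$. Then
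$$\Big\|\sum_I\lambda_Ih_I\Big\|\lesssim\Big\|\Big(\big(\textstyle\sum_{I\in\mathcal D_k}|\lambda_I|^p\big)^{1/p}\Big)_k\Big\|_{\ell^q}.$$
No moment conditions are required in this range, which includes $s=n/p$. Each $\psi_{w,r}$ is a bounded multiple of such an $h_I$, where $I$ is the dyadic cube of side $4r$ containing $w$. Each such cube contains boundedly many points of $W_r$. This proves (P1).

**(P2).** For bounded $g$, we have $g-S_kg=\sum_{l\le k}g_l$ almost everywhere, and $\nabla^mS_kg=\sum_{l>k}\nabla^mg_l$ uniformly. Put $\rho=\min(1,p)$. Bounded overlap gives
$$\Big(\sum_{A\in\mathcal A_{2^k}}O(g-S_kg,A)^p\Big)^{\rho/p}\lesssim\sum_{l\le k}\big(2^{(l-k)s}b_l\big)^\rho.$$
The Peetre and Bernstein inequalities for band-limited functions [Tr, §§1.3–1.4] give
$$\Big\|\sup_{|y|\le2^l}|\nabla^mg_l(\cdot+y)|\Big\|_p\lesssim2^{-lm}\|g_l\|_p.$$
For $l>k$ it follows that
$$\sum_{A\in\mathcal A_{2^k}}\sup_A|\nabla^mg_l|^p\lesssim2^{-kn-lmp}\|g_l\|_p^p.$$
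By Taylor's formula, $O(S_kg,A)\lesssim2^{km}\sup_A|\nabla^mS_kg|$. Therefore
$$\Big(\sum_{A\in\mathcal A_{2^k}}O(S_kg,A)^p\Big)^{\rho/p}\lesssim\sum_{l>k}\big(2^{(k-l)(m-s)}b_l\big)^\rho.$$
The convolution bound on $\ell^{q/\rho}$ proves (P2).

**(P3).** If $Z\subset A$ and $|Z|\ge\beta|A|$, then $\int_A|P|^p\le C(\beta)\int_Z|P|^p$ for all polynomials $P$ of degree less than $m$. To see this, normalize so that $A$ is the unit ball and $\sup_A|P|=1$. By compactness, $|A\cap\{|P|\le\varepsilon\}|\le\beta|A|/2$ for some $\varepsilon>0$ independent of $P$, and the inequality follows. If $g=0$ on $Z$, we conclude that $\int_A|g|^p\le C(\beta)\int_A|g-P|^p$. This is (P3).

The proof of Proposition 3.1 now gives (H1), gives (H2) for $q<p$, and gives (3.3) for $q>p$. It remains to bound $\ell$ using (3.3).

If $p\ge1$, this was done before. If $p<1<q$, then
$$\ell^p\lesssim\Big(\sum_a\ell_a\Big)^p\le\sum_a\ell_a^p\lesssim K^p\ell^{p/q},$$
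which bounds $\ell$.

Finally, let $p<q\le1$. We claim that
$$\log\ell_a\lesssim1+K^q\qquad\text{for every }a.\tag{7.1}$$
Given this, (3.3) yields $\ell\le C(K)\ell^{p/q}$, which again bounds $\ell$.

To prove (7.1), write $A=A_a$ and let $T$ be its radius. For $i\in I_a'$, the sets $\{0<\psi_{w_a,r_i}<1\}$ are pairwise disjoint, since the $r_i$ are distinct dyadic numbers. So one of the functions $g=\psi_{w_a,r_i}\circ\varphi$ satisfies
$$|3A\cap\{0<g<1\}|\le|3A|/\ell_a.\tag{7.2}$$
By (2.2) and (3.2), each of the sets $\{g=0\}$ and $\{g=1\}$ occupies at least a fixed proportion of $A$.

For dyadic $u\le T$ and $x\in2A$, let $h_0(x)$ and $h_1(x)$ be the proportions of $B(x,u)$ occupied by $\{g=0\}$ and $\{g=1\}$. By Fubini's theorem, both functions have mean at least $\beta$ on $2A$, for a constant $\beta\in(0,1/2]$. Thus $h_1\ge\beta$ at some point and $h_1\le1-\beta$ at some point. Since $h_1$ is continuous, there is $x\in2A$ with
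$$\beta\le h_1(x)\le1-\beta.$$

If $(3T/u)^n\le\beta\ell_a/2$, then (7.2) gives $h_0(x)+h_1(x)\ge1-\beta/2$. Hence $h_0(x)\ge\beta/2$, and (P3) gives $O(g,B(x,u))\gtrsim1$. This applies to at least $\frac1n\log_2\ell_a-C$ dyadic radii $u$. By (P2) and (P1), the number of such radii is $\lesssim\|g\|^q\lesssim K^q$. This proves (7.1) and completes the proof of Theorem A. ∎
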